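# Newforms in all cuspidal representations of GL(n): averaging formulas and test vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every cuspidal representation of $\mathrm{GL}_n(F)$, we express the Paškūnas–Stevens Whittaker function as an explicit average of the newform, and conversely. For general $n$, formulas of this kind were known only in special families. We deduce that, for every cuspidal pair on $\mathrm{GL}_n\times \mathrm{GL}_n$, the two newforms themselves are test vectors for the Rankin–Selberg $L$-factor, with no averaging.

## 1. Introduction

Let $F$ be a non-archimedean local field of any characteristic, with integers $\mathfrak o$, maximal ideal $\mathfrak p=\varpi\mathfrak o$, residue cardinality $q$ and valuation $\operatorname{val}$. Let $n\ge2$ and $G=\mathrm{GL}_n(F)$. Let $U$ be the upper unitriangular group and $P$ the stabiliser of the row vector $\ell=(0,\dots,0,1)$. Put
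$$P(\mathfrak o)=P\cap \mathrm{GL}_n(\mathfrak o),\qquad K_1(c)=\{k\in \mathrm{GL}_n(\mathfrak o):\ell k\equiv \ell \bmod \mathfrak p^c\}.$$
Fix a character $\psi$ of $F$ of conductor $\mathfrak o$, and set $\psi(u)=\psi(\sum u_{i,i+1})$ on $U$. Representations are smooth and complex, and cuspidal representations are irreducible.

Let $\pi$ be cuspidal of conductor $c$. Its Whittaker model $\mathcal W(\pi,\psi)$ contains two distinguished vectors, both normalised to equal $1$ at the identity.

* The *newform* $W^\circ=W^\circ_\pi$ spans the $K_1(c)$-fixed line.
* The *Paškūnas–Stevens function* $W^{\rm PS}$ is attached to an extended maximal simple type $(\mathbf J,\Lambda)$ in $\pi$ which is *compatible*, meaning $\operatorname{Hom}_{U\cap\mathbf J}(\psi,\Lambda)\neq0$. It transforms by a character $\Psi$ of a compact open group $\mathcal U$.

The Rankin–Selberg integral of [JPSS2] is
$$Z(W_1,W_2,\Phi,s)=\int_{U\backslash G}W_1(g)W_2(g)\Phi(\ell g)|\det g|^s\,dg,$$
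where $W_2$ lies in a $\psi^{-1}$-Whittaker model and $\Phi\in\mathcal S(F^n)$. The measure is fixed in §7.

### Previous results

Girsch and Kurinczuk [GK] ask for a description of the newform in the Bushnell–Kutzko model, and for a comparison of the two vectors above. They write $W^\circ$ as an average of $W^{\rm PS}$ when $\pi$ has depth zero or is minimax of integral depth. Earlier, Reeder [Re] found the support of the newform in depth zero, and Knightly–Li [KL] treated simple cuspidal representations. See also [HNS] for $\mathrm{GL}_2$. Groutides [Gr] proves the reverse averaging formula for the two families of [GK].

Kurinczuk and Matringe [KM] show that Paškūnas–Stevens functions are test vectors for cuspidal pairs with nontrivial $L$-factor. Pairs of newforms are test vectors when one representation is unramified [Ki]. In general they give a "formal" $L$-factor [Jo], which is $1$ for cuspidal pairs. Jo notes that it is unclear whether they can give the true one. For the two families above, [Gr] obtains the true $L$-factor from one newform and an *average* of the other.

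### New results

We remove all restrictions on the cuspidal representation from the averaging formulas. We also remove the averaging from the test vector theorem.

Call $b\in M_n(F)$ *Hessenberg* if $b_{i+1,i}=1$ for all $i$ and $b_{ij}=0$ for $i>j+1$. With $\mathbf e_1,\dots,\mathbf e_n$ the standard column basis, put
$$u_b=(\mathbf e_1\mid b\mathbf e_1\mid\cdots\mid b^{n-1}\mathbf e_1)\in U,$$
$$\mathfrak a(b)=u_b\,\{\text{lower triangular matrices with last row }0\}\,u_b^{-1}.$$
Thus $u_b^{-1}bu_b$ is a companion matrix.

Fix a compatible type. It comes with a hereditary order $\mathfrak A$, of radical $\mathfrak P$ and period $e$, and a level $m\ge0$. If $m\geq1$, put
$$\mathfrak q=\mathfrak P^{\lfloor m/2\rfloor+1}\ \subseteq\ \mathfrak r=\mathfrak P^{\lceil m/2\rceil}.$$

**Definition.** For $m\ge1$, a Hessenberg matrix $b$ is *admissible* if

* **(A1)** $\Psi(1+z)=\psi(\operatorname{tr}bz)$ for $z\in\mathfrak q$;
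* **(A2)** $\Psi$ is trivial on $\mathcal U\cap(1+\mathfrak a(b)\cap\mathfrak r)$.

For $m=0$, put $\Sigma=\operatorname{diag}(\varpi^{n-1},\dots,\varpi,1)$. Then $\mathfrak A=u\Sigma^{-1}M_n(\mathfrak o)\Sigma u^{-1}$ for some $u\in U$. We call $ub_0u^{-1}$ admissible, where $b_0$ is the companion matrix of $X^n-\varpi^{-n}$.

Admissible matrices are found by linear algebra. Suppose the standard basis splits the lattice chain of $\mathfrak A$, as in [PS]. Take the element $\beta$ defining the type, normalised as in §2. Overwrite its subdiagonal by $1$'s and the entries below that by $0$'s. The result satisfies (A1). For odd $m$, (A2) is automatic. For even $m$, it is achieved by one linear correction (Lemma 5.1).

**Theorem A.** *Let $\pi$ be any cuspidal representation of $G$, with any compatible type. Admissible matrices exist. For every admissible $b$ and all $g\in G$,*
$$\int_{\mathcal U}W^\circ(gxu_b)\Psi(x)^{-1}dx=\alpha\,W^{\rm PS}(g),\qquad \int_{K_1(c)}W^{\rm PS}(gku_b^{-1})\,dk=\alpha'\,W^\circ(g).$$
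*Here both Haar measures have mass one, and the constants satisfy*
$$\alpha\alpha'=[P(\mathfrak o):P(\mathfrak o)\cap u_b^{-1}\mathcal Uu_b]^{-1}\neq0 .$$
*The newform of $\operatorname{c-Ind}_{\mathbf J}^G\Lambda$ has support $\mathbf Ju_bK_1(c)$.*

The formulas of [GK] and [Gr] are cases with $u_b=1$, after conjugating their types by their diagonal matrices. In general, no diagonal matrix can replace $u_b$. Both points are explained in Remark 6.2.

**Theorem B.** *For all cuspidal representations $\pi_1,\pi_2$ of $G$ there is $\Phi\in\mathcal S(F^n)$ with*
$$Z(W^\circ_{\pi_1},W^\circ_{\pi_2},\Phi,s)=L(s,\pi_1\times\pi_2).$$
*More precisely, let $\pi$ be cuspidal of conductor $c$, and put $t=n/e$.*

1. *The set of all integrals $Z(W^\circ_\pi,W^\circ_{\pi^\vee},\Phi,s)$ is exactly $L(s,\pi\times\pi^\vee)\,\mathbb C[q^{\pm ts}]$. The $L$-factor is attained by a linear combination of $\mathbf 1_{\mathfrak o^n}$ and dilates of the characteristic functions of*
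$$\Omega_i=\{\xi:\ \xi_1,\dots,\xi_{n-1}\in\mathfrak p^c,\ \operatorname{val}\xi_n=\lceil ic/n\rceil\},\qquad 0\le i<n.$$
2. *Suppose $\pi$ has depth zero or is minimax of any depth. With $D=\sum_{i=1}^{n-1}\lceil ic/n\rceil$, the $L$-factor is attained by*
$$\Phi=\frac1{1-q^{-t}}\left(\frac{q^D}{q-1}\big(q\mathbf 1_{\varpi\mathfrak o^n}-\mathbf 1_{\varpi\mathfrak o^n+\mathfrak o\ell}\big)+q^{cn}\mathbf 1_{\ell+\varpi^c\mathfrak o^n}\right).$$

In fact Proposition 7.1 evaluates the integral of the two newforms against every $\Phi$.

Theorem A reduces to showing that $\Psi$ is trivial on $\mathcal U\cap(1+\mathfrak a(b))$. We pass from the strictly upper triangular algebra to $\mathfrak a(b)$ in $n-1$ steps, each of which uses the simple character only on $1+\mathfrak q$. This is modelled on the "root exchange" technique for Rankin–Selberg integrals. The use of cyclic bases to relate types and Whittaker models goes back to Bushnell–Henniart [BH].

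## 2. Background

Both theorems are compatible with unramified twists, so we assume $\pi$ unitary. Write $V=F^n$ (columns), $V_i=\langle\mathbf e_1,\dots,\mathbf e_i\rangle$ and $A=M_n(F)$. Let $\mathfrak u\subset\mathfrak b$ be the strictly upper triangular and upper triangular matrices.

### Whittaker models

**(W1)** Restriction to $P$ identifies $\mathcal W(\pi,\psi)$ with the irreducible representation $\operatorname{c-Ind}_U^P\psi$ [BZ]. The form $\langle W,W'\rangle=\int_{U\backslash P}W\overline{W'}\,dp$ is $G$-invariant [Be].

**(W2)** The function $W^\circ|_P$ has support $UP(\mathfrak o)$ [JPSS1, Ma].

We give $U\backslash UP(\mathfrak o)$ volume $1$, so that $\langle W^\circ,W^\circ\rangle=1$.

### Types

We have $\pi\simeq\operatorname{c-Ind}_{\mathbf J}^G\Lambda$, with groups $H^1\subseteq J^1\subseteq J\subset\mathbf J=E^\times J$ as in [BK, Chapters 3 and 6]. Here $E\subset A$ is a field with $e(E/F)=e$. The group $\mathbf J$ normalises $\mathfrak A$, and
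$$J=\{j\in\mathbf J:|\det j|=1\}\subseteq\mathfrak A^\times.$$
The restriction $\Lambda|_{H^1}$ is a multiple of a character $\theta$ normalised by $\mathbf J$. For $m=0$ we have $E=F$, $H^1=J^1=1+\mathfrak P$ and $\theta=1$. By [Bu],
$$\rho:=c/n=1+m/e\ge1 .$$

For $m\ge1$, let $\beta$ be $\varpi^{-1}$ times the element of the defining simple stratum. (The additive character in [BK] has conductor $\mathfrak p$.) So $E=F[\beta]$ and $\beta\mathfrak A=\mathfrak P^{-m-e}$. *Minimax* means that $\beta$ is minimal over $F$ and of degree $n$. We use two facts from [BK, §§1.4, 2.4, 3.1, 3.2].

**(T1)** We have $1+\mathfrak q\subseteq H^1$ and $1+\mathfrak r\subseteq J$. Moreover $\theta(1+z)=\psi(\operatorname{tr}\beta z)$ for $z\in\mathfrak q$.

**(T2)** There is $\gamma\in\beta(1+\mathfrak P)$, generating a field whose multiplicative group normalises $\mathfrak A$, with the following properties. Let $B_\gamma$ be its centraliser in $A$.

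* If $z\in\mathfrak P^k$ and $[\gamma,z]\in\gamma\mathfrak P^{k+1}$, then $z\in B_\gamma+\mathfrak P^{k+1}$.
* If $m$ is even, then $1+B_\gamma\cap\mathfrak r\subseteq H^1$.

Here $\gamma$ is the minimal element at the end of a defining sequence for $\beta$. The first property follows from minimality, and the second from the recursive definition of $H^1$.

Compatible types exist and are unique up to $U$-conjugacy [PS, §1]. Put $\mathcal U=(U\cap J)H^1$ and $\Psi(uh)=\psi(u)\theta(h)$. The next fact is [PS, Theorems A and D].

**(T3)** The restriction of $\Lambda$ to $(P\cap \mathbf J)J^1$ is irreducible and is induced from $(\mathcal U,\Psi)$. Let $w\in\Lambda$ be a unit $\Psi$-eigenvector. Then $W^{\rm PS}$ is supported in $U\mathbf J$, and $W^{\rm PS}(uj)=\psi(u)\langle\Lambda(j)w,w\rangle$.

Conjugating the type and $b$ simultaneously by an element of $U$ preserves compatibility and admissibility. In particular, we may arrange $u_b=1$ when convenient.

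### Valuations

Let $(\mathcal L_k)$ be the lattice chain of $\mathfrak A$, and put $\nu(x)=\sup\{k/e:x\in\mathcal L_k\}$. Then $\mathfrak P^k$ consists of the endomorphisms raising $\nu$ by at least $k/e$. A basis $(w_i)$ is *orthogonal* if
$$\nu\Big(\sum x_iw_i\Big)=\min_i(\operatorname{val}x_i+\nu(w_i)).$$
Every flag has an adapted orthogonal basis [We, II §1].

Let $\nu^*$ be the dual valuation on row vectors, shifted so that $\nu^*(\ell)=0$. Put $\|\xi\|=q^{-n\nu^*(\xi)}$. An element $j\in\mathbf J$ raises both $\nu$ and $\nu^*$ by exactly $\operatorname{val}(\det j)/n$. Hence the set of finite values of $\nu^*$ is $\frac1e\mathbb Z$, and
$$|\det g|=\|\ell g\|\quad(g\in U\mathbf J),\qquad P\cap\mathbf J=P\cap J.\tag{1}$$

### Consequences of (A1)

Assume $m\ge1$. Write $S^*$ for the annihilator of $S\subseteq A$ under $\psi(\operatorname{tr}xy)$. Then $\mathfrak u^*=\mathfrak b$ and $(\mathfrak P^k)^*=\mathfrak P^{1-k-e}$. So $\mathfrak q^*=\beta\mathfrak r$ and $\mathfrak r^*=\beta\mathfrak q$.

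Every Hessenberg matrix $h$ satisfies $\psi(1+x)=\psi(\operatorname{tr}hx)$ for $x\in\mathfrak u$. Compatibility gives $\theta=\psi$ on $U\cap H^1$, so
$$\beta-h\in(\mathfrak u\cap\mathfrak q)^*=\mathfrak b+\mathfrak q^*.$$
Thus Hessenberg matrices satisfying (A1) exist. They are exactly those in $\beta(1+\mathfrak r)\subset\mathbf J$.

Fix such a $b$. By (T1), $J+\mathfrak r=J$. Also
$$g+z\in\mathcal U,\qquad\Psi(g+z)=\Psi(g)\,\psi(\operatorname{tr}bg^{-1}z)\qquad(g\in\mathcal U,\ z\in\mathfrak q).\tag{2}$$
The character $\psi(\operatorname{tr}b\,\cdot)$ is trivial on $\mathfrak r\mathfrak q=\mathfrak P^{m+1}$. So (2) gives
$$\Psi(1+z)=\psi(\operatorname{tr}bz)\qquad(z\in(\mathfrak u\cap\mathfrak r)+\mathfrak q).\tag{3}$$
Finally, $J$ normalises $\theta|_{1+\mathfrak q}$. Hence for $g\in J$,
$$g^{-1}bg-b\in b\mathfrak r,\qquad\text{and so}\qquad b^{-j}gb^j\equiv g \pmod{\mathfrak r}\quad(j\ge0).\tag{4}$$

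## 3. Two lemmas on valuations

**Lemma 3.1.** *Let $(Y_i)$ and $(Y_i')$ be increasing chains of subspaces of $V$, and put $S_i=\{x\in A:xY_i\subseteq Y_i'\}$. Then*
$$\bigcap_i(S_i+\mathfrak P^k)=\Big(\bigcap_iS_i\Big)+\mathfrak P^k.$$

*Proof.* Use an orthogonal basis adapted to $(Y_i)$ in the source and one adapted to $(Y_i')$ in the target. Then $\mathfrak P^k$ is defined by a bound on each matrix entry, and $S_i$ by the vanishing of a set $I_i$ of entries. If $x$ lies in the left side, its entries in $\bigcup I_i$ satisfy the bounds. Replace these entries by zero. ∎

**Lemma 3.2.** *Let $(X,\nu)$ be an $n$-dimensional valued $F$-space. Let $y$ be an endomorphism raising $\nu$ by exactly $\rho>0$, with cyclic vector $w$. There are monic $f_i\in\mathfrak o[Y]$ of degree $i$, for $0\le i<n$, such that the vectors $w_i=f_i(y)w$ form an orthogonal basis. With $\mu_i=\nu(w_i)$, they satisfy:*

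1. *$\mu_{i+1}\ge\mu_i+\rho$.*
2. *$\operatorname{val}f_i(0)\ge i\rho$, with equality if $i=0$ or $\mu_i>\mu_{i-1}+\rho$.*

*Proof.* Let $X_i=\langle w,\dots,y^{i-1}w\rangle$. Choose an orthogonal basis with $w_i\in y^iw+X_i$. This defines monic $f_i\in F[Y]$. Since $yw_i\in w_{i+1}+X_{i+1}$, orthogonality gives part 1.

For $i\geq 1$, let $y_i$ be $y|_{X_i}$ followed by the coordinate projection onto $X_i$. Then $y_i^kw=y^kw$ for $k<i$, and $y_i^iw=y^iw-w_i$. So $w$ is cyclic for $y_i$ and $f_i(y_i)w=0$. Hence $f_i$ is the characteristic polynomial of $y_i$.

As $y_i$ raises $\nu$ by at least $\rho$, its eigenvalues have valuation at least $\rho$. This gives the integrality of $f_i$ and the inequality in part 2.

For $x=\sum_{l<i}x_lw_l$ we have $(y-y_i)x=x_{i-1}w_i$. If $\mu_i>\mu_{i-1}+\rho$, this vector has valuation greater than $\nu(x)+\rho$. Then $y_i$ raises $\nu$ by exactly $\rho$, so all its eigenvalues have valuation $\rho$. ∎

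## 4. Root exchange

In §§4–5 we assume that $m\ge1$ and that $b$ is Hessenberg and satisfies (A1). For $0\le k\le n-1$, put $k_i=\min(k,n-i)$ and
$$\mathfrak a_k=\{x\in A:\ x\,b^{k_i}V_i\subseteq b^{k_i}V_{i-1}\ \text{ for }1\le i\le n\}.$$
This space is closed under multiplication. If $x\in\mathfrak a_k$ and $1+x$ is invertible, then $(1+x)^{-1}=1-x(1+x)^{-1}$ lies in $1+\mathfrak a_k$, because $(1+x)^{-1}$ is a polynomial in $x$.

Use the basis $v_j=b^{j-1}\mathbf e_1$. We have $b^jV_i=\langle v_{j+1},\dots,v_{j+i}\rangle$ when $i+j\le n$. So both the sources and the targets in the definition increase with $i$. In this basis, $\mathfrak a_k$ consists of the matrices supported on the positions $(i,j)$ with
$$k<i<j,\qquad\text{or}\qquad j\le k\ \text{ and }\ j\le i<n.\tag{5}$$
In particular $\mathfrak a_0=\mathfrak u$ and $\mathfrak a_{n-1}=\mathfrak a(b)$. We abbreviate the latter to $\mathfrak a$.

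**Lemma 4.1.** *We have $\operatorname{tr}(b\mathfrak a)=0$. Also $\operatorname{tr}(bxx')=0$ for $x\in\mathfrak a_k$ and $x'\in\mathfrak a_{k'}$, whenever $k'\in\{k,k+1\}$.*

*Proof.* In the basis $(v_j)$, the matrix $b$ is a companion matrix. So $\operatorname{tr}(bz)=\sum_{i<n}z_{i,i+1}$ whenever $z$ has last row zero. This proves the first assertion, and gives
$$\operatorname{tr}(bxx')=\sum_{i,l}x_{il}\,x'_{l,i+1}.$$
By (5), a nonzero term with $l>i$ requires $k<i$ and $i+1\le k'$. A nonzero term with $l\le i$ requires $l\le k$ and $k'<l$. Both are impossible. ∎

For odd $m$ we have $\mathfrak r=\mathfrak q$, so the first assertion shows that (A1) implies (A2).

Define the additive group
$$\mathfrak c=\{x\in A:\ b^{-j}xb^j\in\mathfrak u+\mathfrak q\ \text{ for all }j\ge0\}.$$
It contains $\mathfrak q$. Each of its elements satisfies each defining condition of $\mathfrak a_k$ modulo $\mathfrak q$. By Lemma 3.1,
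$$\mathfrak c=(\mathfrak c\cap\mathfrak a_k)+\mathfrak q\qquad(0\le k\le n-1).\tag{6}$$

**Proposition 4.2.** *If $x\in\mathfrak c\cap\mathfrak a_k$ and $1+x\in J$, then $1+x\in\mathcal U$ and $\Psi(1+x)=\psi(\operatorname{tr}bx)$.*

*Proof.* For $k=0$ this is the definition of $\Psi$. Assume it for $k$, and let $x'\in\mathfrak c\cap\mathfrak a_{k+1}$ with $1+x'\in J$.

By (6), $x'=x+z$ with $x\in\mathfrak c\cap\mathfrak a_k$ and $z\in\mathfrak q$. Then $1+x\in J$, so the induction hypothesis applies to $x$. Write $(1+x)^{-1}=1+x''$ with $x''\in\mathfrak a_k$. By (2), $1+x'\in\mathcal U$ and
$$\Psi(1+x')=\psi(\operatorname{tr}bx)\,\psi(\operatorname{tr}bz)\,\psi\big(\operatorname{tr}bx''(x'-x)\big).$$
The last factor is $1$ by Lemma 4.1. ∎

**Lemma 4.3.** *We have $U\cap J\subseteq1+\mathfrak c+\mathfrak r$.*

For odd $m$ this is immediate from (4), since $\mathfrak r=\mathfrak q$. The even case is proved in §5.

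**Proposition 4.4.** *If $b$ is admissible, then $\Psi$ is trivial on $\mathcal U\cap(1+\mathfrak a)$.*

*Proof.* Let $x\in\mathfrak a$ with $1+x\in\mathcal U$. For each $i$, the element $b^{-(n-i)}xb^{n-i}$ maps $V_i$ into $V_{i-1}$. By (4) it is congruent to $x$ modulo $\mathfrak r$. Lemma 3.1 therefore gives $x\in\mathfrak u+\mathfrak r$.

Since $J+\mathfrak r=J$, Lemma 4.3 gives $x\in\mathfrak c+\mathfrak r$. By (6) we can write $x=x_1+z$ with $x_1\in\mathfrak c\cap\mathfrak a$ and $z\in\mathfrak a\cap\mathfrak r$.

By Proposition 4.2 and Lemma 4.1, $g_1=1+x_1$ lies in $\mathcal U$ and $\Psi(g_1)=1$. Then
$$g_1^{-1}(1+x)=1+g_1^{-1}z\in\mathcal U\cap(1+\mathfrak a\cap\mathfrak r),$$
and $\Psi$ is trivial on this group by (A2). ∎

## 5. Even level

Here $m\ge2$ is even, so $\mathfrak r=\mathfrak P^{m/2}$ and $\mathfrak q=\mathfrak r\mathfrak P$. We have $\mathfrak r^2\subseteq\mathfrak q$ and $\mathfrak r^3\subseteq\mathfrak P^{m+1}$.

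**Lemma 5.1.** *There is $\delta\in\mathfrak b\cap\mathfrak q^*$ such that $b+\delta$ is admissible.*

*Proof.* The set $\mathfrak s=\{z\in\mathfrak r:1+z\in\mathcal U\}$ is an additive group containing $\mathfrak q$. On it define
$$\eta(z)=\Psi(1+z)\,\psi(-\operatorname{tr}bz).$$
By (2) and (3), $\eta$ is $\mathfrak q$-periodic and equals $1$ on $(\mathfrak u\cap\mathfrak r)+\mathfrak q$. For $z,z'\in\mathfrak a\cap\mathfrak s$, Lemma 4.1 gives
$$\eta(z+z')=\eta(z+z'+zz')=\eta(z)\eta(z')\,\psi(-\operatorname{tr}bzz')=\eta(z)\eta(z').$$
So $\eta$ is a character of $\mathfrak z=(\mathfrak a\cap\mathfrak s)+\mathfrak q$, trivial on $\mathfrak z\cap(\mathfrak u+\mathfrak q)$. Extend it to a character of $A/(\mathfrak u+\mathfrak q)$. This gives $\delta\in\mathfrak b\cap\mathfrak q^*$ with $\eta(z)=\psi(\operatorname{tr}\delta z)$ on $\mathfrak z$. The matrix $b'=b+\delta$ is Hessenberg and satisfies (A1).

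Let $z\in\mathfrak a(b')\cap\mathfrak s$. Since $b^jb'^{-j}\in1+\mathfrak P$, conjugation by this element fixes $z$ modulo $\mathfrak q$. Taking $j=n-i$ shows that $z$ satisfies the $i$-th defining condition of $\mathfrak a=\mathfrak a_{n-1}$ modulo $\mathfrak q$. By Lemma 3.1, $z\in\mathfrak a+\mathfrak q$, so $z\in\mathfrak z$. Hence $\Psi(1+z)=\psi(\operatorname{tr}b'z)$, which is $1$ by Lemma 4.1 for $b'$. ∎

**Proof of Lemma 4.3 for even $m$.** After conjugating by $U$, assume that the standard basis is orthogonal. Then $\operatorname{gr}A=\bigoplus\mathfrak P^k/\mathfrak P^{k+1}$ is the algebra of $n\times n$ matrices over $\operatorname{gr}F=\bigoplus\mathfrak p^k/\mathfrak p^{k+1}$, and the matrix units are homogeneous. It acts on $\operatorname{gr}V=\bigoplus\mathcal L_k/\mathcal L_{k+1}$. Bars denote images in $\operatorname{gr}A$, in the degree of $\mathfrak A$, $\mathfrak r$, $b\mathfrak A$ or $b\mathfrak r$ as appropriate.

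The subdiagonal entries of $\bar b$ are $0$ or $1$. Cut $\bar b$ into blocks at the zeros. Let $\mathfrak d\subseteq\operatorname{gr}A$ be the corresponding block upper triangular algebra, and $\mathfrak n$ its ideal of strictly block upper triangular matrices. Then $\bar b\in\mathfrak d^\times$.

*Step 1: linear algebra.* Let $h$ be a diagonal block of $\bar b$, with standard flag $(Y_i)$. The first basis vector of the block is cyclic for $h$. This has two consequences.

(a) A strictly upper triangular matrix commuting with $h$ is zero, since it kills the cyclic vector.

(b) If $z$ is homogeneous and $[h,z]$ is upper triangular, then $z$ is a homogeneous polynomial in $h$ plus a strictly upper triangular matrix. To see this, subtract a polynomial in $h$ so that $zY_1=0$. If $zY_i\subseteq Y_{i-1}$, then $zhY_i\subseteq hzY_i+Y_i\subseteq Y_i$, and so $zY_{i+1}\subseteq Y_i$.

By (T2), $\bar b=\bar\gamma$. So $(\operatorname{gr}F)[\bar b]$ is a graded domain, finite over $\operatorname{gr}F$, and its nonzero homogeneous elements are invertible. Graded submodules over this ring therefore have graded complements. In particular, the block flag of $\operatorname{gr}V$ splits $\bar b$-equivariantly. Apply the polynomials from (b) on the summands of such a splitting. We obtain:

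(c) If $\bar w\in\mathfrak d$ is homogeneous and $[\bar b,\bar w]$ is upper triangular, then $\bar w$ is the sum of a strictly upper triangular matrix and an element of $\mathfrak d$ commuting with $\bar b$. Both have the same degree as $\bar w$.

*Step 2: a correction term.* Let $g\in U\cap J$. By (4), $\bar g$ commutes with $\bar b$, so $\bar g\in1+\mathfrak n$ by (a). Put $\Delta=g^{-1}bg-b$. Both terms are Hessenberg, so $\Delta\in\mathfrak b\cap b\mathfrak r$. We claim that
$$\overline{\Delta-[b,z]}\in\mathfrak n\quad\text{for some }z\in\mathfrak u\cap\mathfrak r.\tag{7}$$

The groups $b\mathfrak r/b\mathfrak q$ and $\mathfrak r/\mathfrak q$ are in perfect duality. So it suffices to show that $\psi(\operatorname{tr}\Delta w)=1$ whenever $w\in\mathfrak r$, $\bar w\in\mathfrak d$, and $[\bar b,\bar w]$ is upper triangular. This is clear for $w\in\mathfrak u$. By (c) and (T2), we may therefore assume that $w\in B_\gamma\cap\mathfrak r$ and $\bar w\in\mathfrak d$. Then $1+w\in H^1$.

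Put $w'=gwg^{-1}-w$. Then $\bar w'\in\mathfrak n$, so $w'(1+w)^{-1}\in(\mathfrak u\cap\mathfrak r)+\mathfrak q$. Since $g$ normalises $\theta$, equation (3) gives
$$1=\theta\big(g(1+w)g^{-1}(1+w)^{-1}\big)=\Psi\big(1+w'(1+w)^{-1}\big)=\psi(\operatorname{tr}bw')\,\psi(-\operatorname{tr}bw'w).$$
The last factor is $1$, because $\overline{bw'}\in\mathfrak n$ and $\bar w\in\mathfrak d$. As $\operatorname{tr}bw'=\operatorname{tr}\Delta w$, this proves (7).

*Step 3: conclusion.* Put $g_1=g(1+z)^{-1}\in U\cap J$. Then $g_1^{-1}bg_1-b\equiv\Delta-[b,z]$ modulo $b\mathfrak q$. Therefore
$$b^{-1}g_1b-g_1=-b^{-1}g_1\,(g_1^{-1}bg_1-b)$$
lies in $\mathfrak r$ and has image in $\mathfrak n$. Since $\bar b$ normalises $\mathfrak n$, the same holds for $b^{-j}g_1b^j-g_1$ for all $j\ge0$. These elements thus lie in $\mathfrak u+\mathfrak q$, so $g_1-1\in\mathfrak c$. Finally $g-g_1\in\mathfrak r$. ∎

## 6. Proof of Theorem A

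Admissible matrices exist by §2, Lemma 4.1 and Lemma 5.1. Let $m\geq 0$ and let $b$ be admissible. Conjugate so that $u_b=1$. Then $b$ is a companion matrix.

**Proposition 6.1.** *The character $\Psi$ is trivial on $\mathcal U\cap P(\mathfrak o)$.*

*Proof.* If $m=0$, then $\mathcal U=\Sigma^{-1}U(\mathfrak o)(1+M_n(\mathfrak p))\Sigma$ and $\Psi(g)=\psi(\sum g_{i,i+1})$. This is trivial on integral matrices.

Let $m\ge1$. Apply Lemma 3.2 to $y=b^{-1}$ and $w=\mathbf e_n$, noting that $y^i\mathbf e_n=\mathbf e_{n-i}$ for $i<n$. Since the $f_i$ are monic and integral, the $w_i$ form an $\mathfrak o$-basis of $\mathfrak o^n$.

Consider the matrix unit $w_j\mapsto w_i$ for this basis. If $i\ge j$, it lies in $\mathfrak A$, because $\mu_i\ge\mu_j$. If $i<j$, it lies in the space $\mathfrak u^-$ of matrices that are strictly lower triangular in the standard basis. Thus
$$M_n(\mathfrak o)\subseteq\mathfrak u^-+\mathfrak A.$$

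For $g\in P(\mathfrak o)$, the matrix $g-1$ is integral with last row zero, so $b(g-1)\in M_n(\mathfrak o)$. Hence
$$g-1\in b^{-1}\mathfrak u^-+b^{-1}\mathfrak A=\mathfrak a+\mathfrak P^{m+e}.$$
Write $g=1+x+z$ accordingly. If $g\in\mathcal U$, then (2) gives $1+x\in\mathcal U$ and $\Psi(g)=\Psi(1+x)$. This is $1$ by Proposition 4.4. ∎

We now prove the theorem. By (T3), the $\mathbf J$-translates of $W^{\rm PS}$ span a copy of $\Lambda$. This copy is unique, since $\operatorname{Hom}_{\mathbf J}(\Lambda,\pi)=\operatorname{End}_G(\pi)=\mathbb C$. So $W^{\rm PS}$ corresponds to a function supported on $\mathbf J$ in $\operatorname{c-Ind}_{\mathbf J}^G\Lambda$, and its diagonal matrix coefficient vanishes off $\mathbf J$. The first assertion of (T3) then gives, for $p\in P$,
$$\frac{\langle\pi(p)W^{\rm PS},W^{\rm PS}\rangle}{\langle W^{\rm PS},W^{\rm PS}\rangle}=\begin{cases}\Psi(p)&p\in\mathcal U,\\0&p\notin\mathcal U.\end{cases}\tag{8}$$

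Hence the $P$-translates of $W^{\rm PS}$ span a copy of $\operatorname{c-Ind}_{P\cap\mathcal U}^P\Psi$. By (W1) this is all of $\pi$. Frobenius reciprocity and Schur's lemma show that the $\Psi$-eigenspace of $\pi$ is $\mathbb CW^{\rm PS}$.

The two integrals in Theorem A are therefore the orthogonal projections onto $\mathbb CW^{\rm PS}$ and $\mathbb CW^\circ$. So both formulas hold, with
$$\alpha=\frac{\langle W^\circ,W^{\rm PS}\rangle}{\langle W^{\rm PS},W^{\rm PS}\rangle},\qquad\alpha'=\langle W^{\rm PS},W^\circ\rangle.$$

It remains to compute $\alpha\alpha'$. Let $W$ be the average of $W^{\rm PS}$ over $P(\mathfrak o)$. By (1), $W|_P$ is supported on $|\det|=1$. Invariance under $U(\mathfrak o)$ shows that $W(\operatorname{diag}(a_1,\dots,a_{n-1},1))\neq0$ forces
$$\operatorname{val}a_1\ge\dots\ge\operatorname{val}a_{n-1}\ge0.$$
Together these conditions force all $a_i$ to be units. By the Iwasawa decomposition, (W2) and (W1), $W$ is a multiple of $W^\circ$. So $W=\alpha'W^\circ$. Now (8) and Proposition 6.1 give
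$$\alpha\alpha'=\frac{\langle W,W^{\rm PS}\rangle}{\langle W^{\rm PS},W^{\rm PS}\rangle}=[P(\mathfrak o):P(\mathfrak o)\cap\mathcal U]^{-1}.$$

In particular, the newform is the $K_1(c)$-average of a function supported on $\mathbf J$. So its support is $\mathbf JK_1(c)$. Undoing the conjugation by $u_b$ completes the proof. ∎

**Remark 6.2.** (i) In the minimax setting of [GK, Gr], conjugation by their diagonal matrix $\Sigma_{m,n}$ makes $\beta$ a companion matrix, and the standard basis is orthogonal. There
$$\mathcal U\cap(1+\mathfrak r)=1+(\mathfrak u\cap\mathfrak r)+(E\cap\mathfrak r)+\mathfrak q.$$
Suppose $1+z$ lies in this group and $z\in\mathfrak a$. The last row shows that the $E$-component lies in $\mathfrak q$, and triangularity then gives $z\in\mathfrak q$. So $b=\beta$ is admissible, $u_b=1$, and we recover their formulas.

(ii) Let $n=2$ and $\pi=\chi\pi_0$, with $\pi_0$ of depth zero and $\chi$ nontrivial on $1+\mathfrak p$. Twist the type of $\pi_0$ having $\mathfrak A=\Sigma^{-1}M_2(\mathfrak o)\Sigma$. Then
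$$W^{\rm PS}(\operatorname{diag}(a,1))=\chi(a)\mathbf 1_{1+\mathfrak p}(a).$$
This is orthogonal to every diagonal translate of $W^\circ$. So both averages vanish if $u_b$ is replaced by any diagonal matrix.

## 7. Proof of Theorem B

We keep $u_b=1$. Give $\mathfrak o^n$ volume $1$. For each row vector $\xi\ne0$, choose $g_\xi\in G$ with $\ell g_\xi=\xi$. Normalise the invariant measure on $U\backslash G$ by
$$\int_{U\backslash G}f\,dg=\int_{F^n}\int_{U\backslash P}f(pg_\xi)\,|\det pg_\xi|^{-1}\,dp\,d\xi.\tag{9}$$

Put $T=q^{-ts}$. By [JPSS2, Proposition 8.1] and [BK, (6.2.5)],
$$L(s,\pi\times\pi^\vee)=(1-T)^{-1},$$
and $L(s,\pi_1\times\pi_2)=1$ unless $\pi_1$ is an unramified twist of $\pi_2^\vee$.

When the $L$-factor is $1$, let $c$ be the larger conductor and take $\Phi=q^{cn}\mathbf 1_{\ell+\varpi^c\mathfrak o^n}$, as in [Jo]. On its support we may choose $g_\xi\in K_1(c)$, so the integral is $1$ by (W2).

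Unramified twists merely shift $s$. It therefore remains to prove parts 1 and 2 for unitary $\pi$, where $W^\circ_{\pi^\vee}=\overline{W^\circ}$.

### An exact formula

For $\operatorname{Re}s\gg0$ put
$$\zeta(\Phi)=\int_{F^n}\Phi(\xi)\,\|\xi\|^{s-1}d\xi .$$

**Proposition 7.1.** *For every $W\in\mathcal W(\pi,\psi)$ and every $\Phi$,*
$$Z(W^{\rm PS},\overline W,\Phi,s)=\langle W^{\rm PS},W\rangle\,\zeta(\Phi).$$
*If $\Phi^\natural$ denotes the $K_1(c)$-average of $\Phi$, then*
$$Z(W^\circ,\overline{W^\circ},\Phi,s)=\zeta(\Phi^\natural).$$

*Proof.* By (1), $|\det pg_\xi|=\|\xi\|$ whenever $W^{\rm PS}(pg_\xi)\ne0$. So the inner integral in (9) is
$$\Phi(\xi)\,\|\xi\|^{s-1}\langle\pi(g_\xi)W^{\rm PS},\pi(g_\xi)W\rangle.$$
The first formula now follows from (W1).

For the second formula we may assume $\Phi=\Phi^\natural$, since $W^\circ$ is $K_1(c)$-invariant. Then $Z(W^{\rm PS},\overline{W^\circ},\Phi,s)$ is unchanged when $W^{\rm PS}$ is replaced by its $K_1(c)$-average $\alpha'W^\circ$. Hence
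$$\alpha'Z(W^\circ,\overline{W^\circ},\Phi,s)=\alpha'\zeta(\Phi),$$
and $\alpha'\ne0$ by Theorem A. ∎

For $a\in\frac1e\mathbb Z$, the ball $B_a=\{\xi:\nu^*(\xi)\ge a\}$ has volume $q^{-na}\operatorname{vol}(B_0)$. On the shell $\nu^*=a$ we have $\|\xi\|^{s-1}=q^{na}T^{ea}$. So
$$\zeta(\mathbf 1_{B_0})=\frac{\kappa}{1-T},\qquad \kappa=(1-q^{-t})\operatorname{vol}(B_0)\neq 0.$$
With $W=W^\circ$ and $\Phi=\mathbf 1_{B_0}$, Proposition 7.1 and Theorem A already extend the averaged test vectors of [Gr] to all cuspidal $\pi$.

For any $\Phi$, the function $\Phi-\Phi(0)\mathbf 1_{B_0}$ is supported on finitely many shells. Therefore
$$\zeta(\Phi)\in\frac{\kappa\,\Phi(0)}{1-T}+\mathbb C[T^{\pm1}].\tag{10}$$

### Proof of part 1

Let $\mathcal I$ be the space of all $\zeta(\Phi)$ with $\Phi$ invariant under $K_1(c)$. By Proposition 7.1, this is the set we must determine. Replacing $\Phi(\xi)$ by $\Phi(\varpi^{-1}\xi)$ multiplies $\zeta$ by $T^e$. So $\mathcal I$ is a $\mathbb C[T^{\pm e}]$-module. We show that it contains every power of $T$.

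Put $y=b^{-1}$. Its characteristic polynomial is integral, with constant term of valuation $c$. Also $y\mathbf e_{i+1}=\mathbf e_i$. Hence $y\mathfrak o^n=\mathfrak o^{n-1}\oplus\mathfrak p^c$.

Dually, the lattice of rows $N=\mathfrak o\ell+\varpi^c\mathfrak o^n$ satisfies $Ny=\varpi^c\mathfrak o^n$. So $N=\mathfrak o\ell+Ny$. Since $y$ is topologically nilpotent, Nakayama's lemma gives $N=\ell\,\mathfrak o[y]$. For $f\in\mathfrak o[Y]$, the last coordinate of $\ell f(y)$ is congruent to $f(0)$ modulo $\mathfrak p^c$.

Apply Lemma 3.2 to $y$ acting on rows, with valuation $\nu^*$ and cyclic vector $\ell$. We get an orthogonal basis $w_l=\ell f_l(y)$, with valuations $\mu_l$, which is also an $\mathfrak o$-basis of $N$. Put $j_i=\lceil i\rho\rceil$. As $\rho\geq 1$, we have $j_i<c$ for $i<n$. So $\Omega_i$ is compact, open and $K_1(c)$-stable, and
$$\Omega_i=\Big\{\sum_lx_lw_l:\ x_l\in\mathfrak o,\ \operatorname{val}\Big(\sum_lx_lf_l(0)\Big)=j_i\Big\}.$$

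*Claim 1. On $\Omega_i$, each value of $\nu^*$ either equals $\mu_i$ or lies in $\mu_l+\mathbb Z$ for some $l<i$.*

Let $\xi=\sum x_lw_l\in\Omega_i$. Some $l$ satisfies $\operatorname{val}(x_lf_l(0))\le j_i$, and so $\operatorname{val}x_l+l\rho\le j_i$. Since $j_i<(i+1)\rho$, this forces $l\le i$. The sequence $\mu_l-l\rho$ is nondecreasing, so
$$\nu^*(\xi)\le j_i-l\rho+\mu_l\le j_i-i\rho+\mu_i<\mu_i+1 .$$
On the other hand, $\mu_k\ge\mu_i+1$ for $k>i$. The claim follows from $\nu^*(\xi)=\min_k(\operatorname{val}x_k+\mu_k)$.

*Claim 2. The value $\mu_i$ is attained on $\Omega_i$.*

We have $\operatorname{val}f_i(0)\ge j_i$. If equality holds, take $w_i$. Otherwise, let $l\le i$ be least with $\mu_l-l\rho=\mu_i-i\rho$. Lemma 3.2 gives $\operatorname{val}f_l(0)=l\rho$. In particular $l\rho\in\mathbb Z$ and $l<i$. The vector $w_i+\varpi^{j_i-l\rho}w_l$ lies in $\Omega_i$, and its valuation is
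$$\min(\mu_i,\ \mu_i+j_i-i\rho)=\mu_i.$$

The level sets of $\nu^*$ in $\Omega_i$ are open. The two claims therefore give a triangular system
$$\zeta(\mathbf 1_{\Omega_i})\in C_iT^{e\mu_i}+\sum_{l<i}T^{e\mu_l}\,\mathbb C[T^{\pm e}],\qquad C_i>0 .$$
By induction, each $T^{e\mu_i}$ equals $\zeta(\Phi)$ for a linear combination $\Phi$ of dilates of the $\mathbf 1_{\Omega_l}$.

The basis $(w_i)$ is orthogonal, and $\nu^*$ takes every value in $\frac1e\mathbb Z$. So the integers $e\mu_i$ represent all classes modulo $e$. These dilates therefore produce all of $\mathbb C[T^{\pm1}]$. Adding $\mathbf 1_{\mathfrak o^n}$ and using (10), we obtain
$$\mathcal I=\mathbb C\,(1-T)^{-1}+\mathbb C[T^{\pm1}]=(1-T)^{-1}\,\mathbb C[T^{\pm1}].$$
This proves part 1.

### Proof of part 2

In these cases the standard basis $\mathbf e_i=b^{i-1}\mathbf e_1$ is orthogonal. This is clear in depth zero. In the minimax case, minimality implies that $1,\beta,\dots,\beta^{n-1}$ is an orthogonal basis of $E$. So the $\beta^{i-1}\mathbf e_1$ form an orthogonal basis of $V=E\mathbf e_1$. Since $b\in\beta(1+\mathfrak P)$, so do the $b^{i-1}\mathbf e_1$. Consequently
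$$\nu^*(\xi)=\min_i\big(\operatorname{val}\xi_i-(n-i)\rho\big),\qquad\operatorname{vol}(B_0)=q^{-D}.$$

The function $\phi=q\mathbf 1_{\varpi\mathfrak o^n}-\mathbf 1_{\varpi\mathfrak o^n+\mathfrak o\ell}$ is $K_1(c)$-invariant and has integral zero along every coset of $\mathfrak o\ell$. For $a\le0$ we have $\mathfrak o\ell\subseteq B_a$, so $\int_{B_a}\phi=0$. For $a>0$ we have $B_a\subseteq\varpi\mathfrak o^n$, so $\phi=q-1$ on $B_a$. Summing over shells,
$$\zeta(\phi)=(q-1)q^{-D}\left(-q^{-t}+\frac{(1-q^{-t})T}{1-T}\right)=(q-1)q^{-D}\left(\frac{1-q^{-t}}{1-T}-1\right).$$
Finally, $\nu^*=0$ on the $K_1(c)$-stable set $\ell+\varpi^c\mathfrak o^n$, so $\zeta(q^{cn}\mathbf 1_{\ell+\varpi^c\mathfrak o^n})=1$. The function $\Phi$ of part 2 thus has $\zeta(\Phi)=(1-T)^{-1}$, and Proposition 7.1 completes the proof. ∎
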